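\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Set-up}
\numberwithin{equation}{section}

\newcommand{\w}{\widetilde}
\newcommand{\p}{\partial}
\newcommand{\dd}{{\rm d}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sZ}{{\mathcal Z}}

\title[Convergence of formal equivalence]{Chains of submanifolds and convergence of formal equivalence between embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

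\begin{document}

\begin{abstract}
Hong and Hwang proved that a formal equivalence between embeddings of a compact complex manifold converges when the submanifold is a general member of a bracket-generating family satisfying two nondegeneracy conditions. Their proof rests on a generalization of Tanaka's prolongation. We give a short proof which needs neither the prolongation nor the nondegeneracy conditions, and which applies to every formal map from the formal neighborhood to a complex manifold. The Douady space carries the convergence of jets from one point of a member of the family to its other points, and we repeat this step along chains of members. As a consequence, we obtain Hwang's conjecture on bracket-generating families of rational curves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s.introduction}

This paper deals with the following property of an embedding.

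\begin{definition}\label{d.FPC}
Let $A$ be a compact complex submanifold of a complex manifold $X$, with formal neighborhood $(A/X)_{\infty}$. The {\em formal principle with convergence} holds for $A \subset X$ if, for every compact submanifold $\w{A}$ of a complex manifold $\w{X}$, every formal isomorphism $(A/X)_{\infty} \to (\w{A}/\w{X})_{\infty}$ is induced by a biholomorphism between open neighborhoods of $A$ and $\w{A}$.
\end{definition}

Commichau and Grauert \cite{CG} established this property under a positivity assumption on the normal bundle, and Hirschowitz \cite{Hir} established it when enough deformations of $A$ meet $A$. For normal bundles that are only semi-positive, Hwang \cite{Hw19} brought in Cartan's equivalence method. Under a separation condition, he showed that the formal neighborhood of a general deformation of $A$ determines its germ of neighborhoods, although a given formal isomorphism may diverge. Convergence was then proved by Hwang \cite{Hw24} for rational curves of Goursat type, and by Hong and Hwang \cite{HH} for a much larger class of families. We adopt the framework of \cite{HH}.

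\begin{setup}\label{set.K}
Let $X$ be a complex manifold and let $\sK$ be a connected open set of smooth points of the Douady space of $X$. Write $\sU \subset \sK \times X$ for the universal family and
$$ \sK \stackrel{\rho}{\longleftarrow} \sU \stackrel{\mu}{\longrightarrow} X $$
for its projections. We assume that $\rho$ is a proper submersion with connected fibers, and that $\mu$ is a submersion on a nonempty Zariski-open subset of $\sU$. The member of the family given by $z \in \sK$ is $A_z := \mu(\rho^{-1}(z))$.
\end{setup}

Convergence requires some further hypothesis. For instance, if $X = X' \times \C$ and $A \subset X' \times \{0\}$, a divergent change of the coordinate on $\C$ is a formal automorphism of $(A/X)_{\infty}$. The next condition, Definition 1.6 of \cite{HH}, excludes this.

\begin{definition}\label{d.bracket}
The family $\sK$ is {\em bracket-generating} if, for a general point $y \in \sU$, there do not exist neighborhoods $W$ of $\rho(y)$ and $O$ of $\mu(y)$ and a submersion $\zeta: O \to R$, with $\dim R > 0$, such that $\zeta$ is constant on $A_z \cap O$ for each $z \in W$.
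\end{definition}

At the points $y$ where $\mu$ is submersive, put
$$\mu^{\sharp}(y) := \dd\mu({\rm Ker}(\dd_y \rho)), \qquad \rho^{\sharp}(y) := \dd\rho({\rm Ker}(\dd_y \mu)).$$
These are maps to Grassmannian bundles over $X$ and $\sK$. The main theorem of Hong and Hwang, Theorem 1.8 of \cite{HH}, reads as follows.

\begin{theorem}\label{t.HH}
Let $\sK$ be a bracket-generating family as in Set-up \ref{set.K} for which $\mu^{\sharp}$ and $\rho^{\sharp}$ are generically immersive. Then the formal principle with convergence holds for $A_z \subset X$, for all $z$ in a nonempty Zariski-open subset of $\sK$.
\end{theorem}

Our purpose is to give a simple proof of Theorem \ref{t.HH}. The argument makes no use of $\mu^{\sharp}$ or $\rho^{\sharp}$, nor of the invertibility of the formal map, so it proves more.

\begin{theorem}\label{t.main}
Let $\sK$ be a bracket-generating family as in Set-up \ref{set.K}. There is a nonempty Zariski-open subset $\sK_{\flat} \subset \sK$ such that, for $z \in \sK_{\flat}$, every formal map $\phi: (A_z/X)_{\infty} \to Y$ to a complex manifold $Y$ is induced by a holomorphic map on a neighborhood of $A_z$. In particular, the formal principle with convergence holds for $A_z \subset X$.
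\end{theorem}

For rational curves this gives the following statement, which is Conjecture 1.10 of \cite{Hw24}. Here $N^+_{C/X}$ denotes the sum of the summands of positive degree in the normal bundle of a rational curve $C$.

\begin{corollary}\label{c.rational}
Let $\sK$ be a connected open subset of the space of smooth rational curves with semi-positive normal bundle in a complex manifold $X$. Suppose that the distribution
$$H^0(C, N^+_{C/X}) \subset H^0(C, N_{C/X}) = T_{[C]}\sK$$
generates $T\sK$ under Lie brackets at a general point. Then the formal principle with convergence holds for a general member of $\sK$.
\end{corollary}

The idea of the proof of Theorem \ref{t.main} is this. A holomorphic map on a compact connected manifold has a finite-dimensional deformation space, on which finitely many Taylor coefficients at one point serve as coordinates. Hence, if the jets of $\phi$ converge along one section of a family of members of $\sK$, they converge on the whole family, and so along any other section. Through the points of the new section we can choose new members and start again. We begin with a constant section, where there is nothing to prove. Because $\sK$ is bracket-generating, finitely many steps lead to a map to $X$ of full generic rank along which $\phi$ converges, and this forces $\phi$ to converge.

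\medskip
The ingredients have a history. The use of the Douady space to turn a formal map along $A$ into a formal map between parameter spaces goes back to Hirschowitz \cite{Hir}, and appears also in \cite{Hw19} and \cite{HH}. The induction along chains is borrowed from CR geometry, where Baouendi, Ebenfelt and Rothschild \cite{BER} prove the convergence of formal maps by propagating it, together with all derivatives, along iterated Segre mappings; see also \cite{Me}, and \cite{MMZ} for a formulation in terms of a pair of submersions. There each step comes from a reflection identity and needs a nondegeneracy hypothesis. Our observation is that compactness of the members supplies the step with no such hypothesis, once the Douady space is applied to the graphs of the jets of $\phi$. Lemma \ref{l.rank} is a theorem of Eakin and Harris \cite{EH} (see also \cite{Ga}), and the maximal rank argument in Section \ref{s.chains} is that of Krener's proof of Chow's theorem \cite{Kr}. We include proofs of both, so that Douady's theorem, on which Set-up \ref{set.K} already depends, is the only input beyond textbook complex analytic geometry.

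By comparison, the proof in \cite{HH} extends Tanaka's prolongation to nonconstant symbols, invokes Tanaka's finiteness theorem for pseudo-product structures, stratifies the moduli of the resulting Lie algebras, and arrives at a canonical absolute parallelism which formal isomorphisms must preserve. That parallelism (Theorem 1.10 of \cite{HH}) is of interest in its own right, and our argument does not produce it.

\medskip
Section \ref{s.prelim} fixes the terminology and proves the lemma of Eakin and Harris. Section \ref{s.fibers} contains the basic step, and Section \ref{s.chains} constructs $\sK_{\flat}$ and the chains. Theorem \ref{t.main} is proved in Section \ref{s.converge}. In Section \ref{s.examples} we deduce Corollary \ref{c.rational} and give an example outside the scope of Theorem \ref{t.HH}.

\section{Formal maps: Preliminaries}\label{s.prelim}

\subsection{Formal maps and their jets}\label{ss.formal}

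\begin{definition}\label{d.formal}
Let $A \subset X$ be a compact submanifold with ideal sheaf $I$, and let $(A/X)_l$ be the subspace defined by $I^{l+1}$.
\begin{itemize}
\item[(i)] A {\em formal map} $\phi: (A/X)_{\infty} \to Y$ to a complex space $Y$ is a compatible sequence of holomorphic maps $(A/X)_l \to Y$, $l \geq 0$.
\item[(ii)] In local coordinates, $\phi$ has a Taylor series at each $x \in A$, which is a tuple of formal power series. We say that $\phi$ {\em converges at} $x$ if these series converge, and that $\phi$ {\em converges} if it converges at every point of $A$.
\item[(iii)] If $Y$ is a manifold, let $J^k(X,Y)$ be the manifold of $k$-jets of holomorphic maps from $X$ to $Y$. The formal map
$$j^k\phi: (A/X)_{\infty} \to J^k(X,Y)$$
is given in coordinates by $x \mapsto (x, (\p^{\alpha}\phi(x))_{|\alpha| \leq k})$. Invariantly, on $(A/X)_l$ it is the restriction of $j^k\Phi$, for any local holomorphic map $\Phi$ that agrees with $\phi$ on $(A/X)_{l+k}$.
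\end{itemize}
\end{definition}

A convergent formal map is induced by a holomorphic map $\Phi$ on a neighborhood of $A$. Indeed, in coordinates $(u,v)$ centered at $x$ with $A = \{v=0\}$, we have $\phi = \sum_{\nu} \phi_{\nu}(u) v^{\nu}$ with all $\phi_{\nu}$ holomorphic on one polydisc. So the sum of the Taylor series at $x$ induces $\phi$ at all nearby points of $A$. These sums thus form a section over $A$ of the sheaf of holomorphic maps from $X$ to $Y$, and a section over a compact set extends to a neighborhood.

If $\phi$ is moreover a formal isomorphism onto $(\w{A}/\w{X})_{\infty}$, then $\Phi$ is injective on the compact set $A$ and locally biholomorphic along it, hence biholomorphic from a neighborhood of $A$ to a neighborhood of $\w{A}$. For Theorem \ref{t.main} it is therefore enough to prove convergence in the sense of (ii).

\subsection{Composition with a map of full generic rank}

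The {\em generic rank} of a holomorphic map germ is the maximal rank of its differential on a small connected neighborhood of the base point.

\begin{lemma}\label{l.rank}
Let $\gamma: (\C^d,0) \to (\C^n,0)$ be a holomorphic germ of generic rank $n$ and let $f \in \C[[x_1, \ldots, x_n]]$. If $f \circ \gamma$ converges, then $f$ converges.
\end{lemma}

\begin{proof}
Order the variables $t_1, \ldots, t_d$ so that $\delta := \det(\p\gamma_i/\p t_j)_{i,j \leq n}$ is not identically zero. Replacing $\gamma$ by $(\gamma, t_{n+1}, \ldots, t_d)$ and viewing $f$ as a series in $d$ variables, we may assume $d = n$. Fix a ball $B$ around $0$ on which $\gamma$ and $F := f \circ \gamma$ are holomorphic. By Cramer's rule, there are meromorphic vector fields $v_1, \ldots, v_n$ on $B$ with $\dd\gamma(v_i) = \p/\p x_i$ and $\delta v_i$ holomorphic. Write $v^{\alpha} = v_1^{\alpha_1} \cdots v_n^{\alpha_n}$. By induction on $|\alpha|$, the function $\delta^{2|\alpha|} v^{\alpha}F$ is holomorphic on $B$, and the chain rule gives
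\begin{equation}\label{e.chain}
v^{\alpha}F = (\p^{\alpha}f) \circ \gamma \quad \mbox{in } \C[[t]][\delta^{-1}].
\end{equation}

Choose a line through $0$ on which $\delta \not\equiv 0$, and in it a closed disc $\Delta \subset B$ centered at $0$ such that $\delta$ has no zero on $\Delta \setminus \{0\}$. The restriction of $v^{\alpha}F$ to $\Delta$ can have a pole only at $0$. By (\ref{e.chain}), its Laurent series there is a power series with constant term $\p^{\alpha}f(0)$. So there is no pole, and the maximum principle gives
$$|\p^{\alpha}f(0)| \leq \max_{\p\Delta} |v^{\alpha}F|.$$
Near each point of the compact circle $\p\Delta$, the map $\gamma$ is a coordinate system whose coordinate vector fields are the $v_i$. By Cauchy's inequalities, the right hand side is at most $C^{|\alpha|+1}\alpha!$ with $C$ independent of $\alpha$. Thus $f$ converges.
\end{proof}

\subsection{The Douady space}

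We use Douady's theorem \cite{Do} in the following form; see also Section VIII.1 of \cite{GPR}.

\begin{theorem}\label{t.Douady}
For a complex manifold $Z$, there are a complex space $\sH$ and a closed subspace $\sZ \subset \sH \times Z$, proper and flat over $\sH$, with the following property. For any complex space $S$, reduced or not, each closed subspace of $S \times Z$ that is proper and flat over $S$ is the pull-back of $\sZ$ by a unique holomorphic map $S \to \sH$.
\end{theorem}

Taking $S$ to be the double point gives the usual identification of the Zariski tangent space of $\sH$ at a compact submanifold $\Gamma \subset Z$ with $H^0(\Gamma, N_{\Gamma/Z})$. We shall not need $\sH$ to be smooth or reduced at $[\Gamma]$.

\section{Convergence along compact fibers}\label{s.fibers}

The basic step of the proof is the next proposition. Its hypothesis does not ask for a common radius of convergence.

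\begin{proposition}\label{p.fiber}
Let $p: V \to T$ be a proper submersion onto a neighborhood $T$ of $0 \in \C^d$, with $A := p^{-1}(0)$ connected. Let $f: (A/V)_{\infty} \to Y$ be a formal map to a complex manifold. Take coordinates $(t,w)$ centered at a point $a \in A$ with $p(t,w) = t$, and coordinates on $Y$ at $f(a)$, and write the Taylor series of $f$ at $a$ as
$$f(t,w) = \sum_{\beta} f_{\beta}(t) w^{\beta}.$$
If each $f_{\beta}(t)$ converges, then $f$ converges at every point of $A$.
\end{proposition}

We first describe the universal family in coordinates.

\begin{lemma}\label{l.graph}
In Theorem \ref{t.Douady}, let $\Gamma \subset Z$ be a compact connected submanifold of dimension $m$. Embed the germ $(\sH, [\Gamma])$ in $(\C^N,0)$ with Zariski tangent space $\C^N$. Let $(w,u)$ be coordinates on $Z$ centered at a point $c \in \Gamma$, such that $w$ restricts to a coordinate system on $\Gamma$.
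\begin{itemize}
\item[(i)] Near $([\Gamma],c)$, the subspace $\sZ \subset \sH \times Z$ is defined by equations $u = G(\xi,w)$, $\xi \in \sH$, where $G = \sum_{\beta} G_{\beta}(\xi) w^{\beta}$ is a holomorphic germ on $(\C^N \times \C^m, 0)$.
\item[(ii)] Among the components of the maps $G_{\beta}$, there are $N$ that form a map $P$ to $\C^N$ which is locally biholomorphic at $0 \in \C^N$.
\end{itemize}
\end{lemma}

\begin{proof}
The map of germs $(\xi,w): \sZ \to \sH \times \C^m$ is an isomorphism on the fibers over $[\Gamma]$. So it is injective on Zariski tangent spaces, and is a closed embedding. As $\sZ$ is flat over $\sH$, the ideal $J$ of the image satisfies $J = {\bf m}_{[\Gamma]} J$, and $J = 0$ by Nakayama's lemma. Thus $\sZ$ is the graph of a holomorphic germ on $\sH \times \C^m$. Extending this germ to $\C^N \times \C^m$ gives (i).

The section of $N_{\Gamma/Z}$ corresponding to a tangent vector $v \in \C^N$ is given near $c$, in the frame $\p/\p u$, by $\sum_{\beta} \dd_0 G_{\beta}(v) w^{\beta}$. If all $\dd_0 G_{\beta}(v)$ are zero, the section vanishes near $c$, hence on the connected manifold $\Gamma$, and $v=0$. So the differentials at $0$ of the components of the $G_{\beta}$ span the dual of $\C^N$. Choosing a basis among them gives (ii).
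\end{proof}

\begin{proof}[Proof of Proposition \ref{p.fiber}]
Put $Z := V \times Y$ and $g := ({\rm id}, f): (A/V)_{\infty} \to Z$. The graph $\Gamma := g(A)$ is a compact connected submanifold of $Z$. With $T_l := (0/T)_l$, the map $(p,g)$ embeds $(A/V)_l = p^{-1}(T_l)$ in $T_l \times Z$ as a closed subspace, proper and flat over $T_l$. By Theorem \ref{t.Douady}, these subspaces are classified by compatible maps $T_l \to \sH$, that is, by a formal map
$$\psi: (0/T)_{\infty} \to \sH, \qquad \psi(0) = [\Gamma].$$
Through the embedding in Lemma \ref{l.graph}, we regard $\psi$ as an element of $\C[[t]]^N$.

Let $b$ be any point of $A$. Take coordinates $(t,w)$ centered at $b$ with $p(t,w) = t$, and coordinates $s$ on $Y$ centered at $f(b)$. Apply Lemma \ref{l.graph} (i) at $c = g(b)$ with $u = (t,s)$. Since $(\psi \circ p, g)$ maps every $(A/V)_l$ into $\sZ$, we obtain the identity of formal power series
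\begin{equation}\label{e.graph}
(t, f(t,w)) = G(\psi(t), w).
\end{equation}
As $G$ is holomorphic, it suffices to show that $\psi$ converges.

For this take $b = a$, and compare the coefficients of $w^{\beta}$ in (\ref{e.graph}). By hypothesis, each $G_{\beta} \circ \psi$ converges. Hence $P \circ \psi$ converges for the map $P$ of Lemma \ref{l.graph} (ii), and so does $\psi = P^{-1} \circ (P \circ \psi)$.
\end{proof}

\section{Chains in a bracket-generating family}\label{s.chains}

\begin{definition}\label{d.chain}
In Set-up \ref{set.K}, a {\em chain} of length $d \geq 0$ at $y \in \sU$ is a germ $\sigma: (\C^d,0) \to (\sU,y)$ of the form
$$\sigma(t_1, \ldots, t_d) = \exp(t_d v_d) \circ \cdots \circ \exp(t_1 v_1)(y),$$
where each $v_i$ is a holomorphic vector field near $y$ satisfying either $\dd\mu(v_i) \equiv 0$ or $\dd\rho(v_i) \equiv 0$, and $\exp(t_i v_i)$ is its local flow.
\end{definition}

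\begin{proposition}\label{p.chain}
If $\sK$ is bracket-generating, there is a nonempty Zariski-open subset $\sU_{\flat} \subset \sU$, on which $\mu$ is submersive, such that
\begin{itemize}
\item[(i)] at each $y \in \sU_{\flat}$ there is a chain of generic rank $\dim \sU$; and
\item[(ii)] $\sK_{\flat} := \rho(\sU_{\flat})$ is Zariski-open in $\sK$.
\end{itemize}
\end{proposition}

\begin{proof}
Regard $\dd\mu$ and $\dd\rho$ as sheaf homomorphisms, and define $\sO_{\sU}$-submodules of the tangent sheaf by
$$\sD_1 := {\rm Ker}(\dd\mu) + {\rm Ker}(\dd\rho), \qquad \sD_{j+1} := \sD_j + [\sD_j, \sD_j].$$
They are coherent, because local generators of $\sD_j$ and their pairwise brackets generate $\sD_{j+1}$. Choose $\ell$ such that $\sD_{\ell}$ and $\sD_{\ell+1}$ have the same generic rank on the connected manifold $\sU$. Let $\sU_{\flat}$ be the nonempty Zariski-open set where both are subbundles of $T\sU$ and $\mu$ is submersive. On $\sU_{\flat}$, the subbundle $\sD_{\ell} = \sD_{\ell+1}$ is involutive.

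We claim that $\sD_{\ell} = T\sU$ on $\sU_{\flat}$. Otherwise, near any $y \in \sU_{\flat}$, the Frobenius theorem gives a holomorphic function $h$ annihilated by $\sD_1$ with $\dd_y h \neq 0$. Then $h = \zeta \circ \mu = \eta \circ \rho$ near $y$, for functions $\zeta$ near $\mu(y)$ and $\eta$ near $\rho(y)$, with $\dd\zeta \neq 0$. Since $\sU \subset \sK \times X$, this identity holds on $\sU \cap (W \times O)$ for small neighborhoods $W$ of $\rho(y)$ and $O$ of $\mu(y)$. So the submersion $\zeta: O \to \C$ has the constant value $\eta(z)$ on $A_z \cap O$ for each $z \in W$, contrary to Definition \ref{d.bracket}.

To prove (i), choose a chain $\sigma$ at $y$ whose generic rank $q$ is as large as possible. Let $v$ range over the finitely many members of a frame of ${\rm Ker}(\dd\mu)$ and a frame of ${\rm Ker}(\dd\rho)$ near $y$. Each chain $(t,s) \mapsto \exp(sv)(\sigma(t))$ has rank at most $q$ everywhere near the origin. Take a point $t^0$ close to $0$ at which $\sigma$ has rank $q$. Then $\sigma$ maps a neighborhood of $t^0$ onto a $q$-dimensional submanifold $M \subset \sU_{\flat}$, and the rank bound at $s=0$ says that every $v$ is tangent to $M$. Their iterated brackets are then tangent to $M$ as well. These span $T\sU$ by the claim, so $q = \dim \sU$.

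To prove (ii), put $S := \sU \setminus \sU_{\flat}$. Around any point of $\sU$, take a coordinate polydisc with $\rho(z,w) = z$ in which $S$ is defined by holomorphic functions $h_i$. As $\rho^{-1}(z)$ is a connected manifold, it lies in $S$ if and only if $\p_w^{\beta} h_i(z,0) = 0$ for all $i$ and $\beta$. Thus $\sK \setminus \sK_{\flat}$ is an analytic subset of $\sK$.
\end{proof}

\section{Convergence of formal maps}\label{s.converge}

Assume that $\sK$ is bracket-generating, and let $\sU_{\flat}$ and $\sK_{\flat}$ be as in Proposition \ref{p.chain}. Fix $z \in \sK_{\flat}$ and a point $y \in \sU_{\flat}$ over $z$. Put $A := A_z$ and $x := \mu(y)$, and let $\phi: (A/X)_{\infty} \to Y$ be a formal map to a complex manifold. We fix coordinates at $x$ and at $\phi(x)$, and write $\p^{\alpha}\phi$ for the derivatives of the Taylor series of $\phi$ at $x$.

\begin{definition}\label{d.good}
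Let $\sigma: (\C^d,0) \to (\sU,y)$ be a holomorphic germ, represented on a small ball $T$.
\begin{itemize}
\item[(i)] We call $\sigma$ {\em good} if the formal power series $(\p^{\alpha}\phi) \circ \mu \circ \sigma$ converges for every multi-index $\alpha$.
\item[(ii)] The {\em family along} $\sigma$ is the connected manifold
$$V := \{(t,u) \in T \times \sU \mid \rho(u) = \rho(\sigma(t))\},$$
with the proper submersion $p: V \to T$, $p(t,u) = t$, and the map $e: V \to X$, $e(t,u) = \mu(u)$. We identify $p^{-1}(0)$ with $A$ by $e$. Composition with $e$ then takes formal maps on $(A/X)_{\infty}$ to formal maps on $(A/V)_{\infty}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{l.good}
Suppose that $\sigma$ is good. Then
\begin{itemize}
\item[(i)] $(j^k\phi) \circ e$ converges at every point of $A$, for every $k \geq 0$; and
\item[(ii)] a germ $\sigma': (\C^d,0) \to (\sU,y)$ is good if $\mu \circ \sigma' = \mu \circ \sigma$ or $\rho \circ \sigma' = \rho \circ \sigma$.
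\end{itemize}
\end{lemma}

\begin{proof}
Choose coordinates $(t,w)$ on $V$ centered at $(0,y)$ in which the section $t \mapsto (t,\sigma(t))$ is $\{w=0\}$. The components of
$$f := (j^k\phi) \circ e: (A/V)_{\infty} \to J^k(X,Y)$$
are those of the holomorphic map $e$ and those of $(\p^{\alpha}\phi) \circ e$ for $|\alpha| \leq k$. By the chain rule, any $w$-derivative of the latter at $w=0$ is a finite linear combination of series $(\p^{\alpha'}\phi) \circ \mu \circ \sigma$ with coefficients holomorphic in $t$. It converges because $\sigma$ is good. So Proposition \ref{p.fiber} applies to $f$ and gives (i).

In (ii), the case $\mu \circ \sigma' = \mu \circ \sigma$ is immediate from the definition. If $\rho \circ \sigma' = \rho \circ \sigma$, then $t \mapsto (t,\sigma'(t))$ is another section of $p$ through $(0,y)$. Composing $f$ with it shows that $(j^k\phi) \circ \mu \circ \sigma'$ converges for every $k$.
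\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
We show by induction on the length that every chain at $y$ is good. For length $0$, the series in question are constants. Let
$$\sigma'(t_1, \ldots, t_d) = \exp(t_d v_d)(\sigma(t_1, \ldots, t_{d-1})),$$
where $\sigma$ is a good chain. Viewed as a germ on $\C^d$ independent of $t_d$, the map $\sigma$ is still good. The flow of $v_d$ preserves $\mu$ or $\rho$, so $\sigma'$ is good by Lemma \ref{l.good} (ii).

Now let $\sigma$ be a chain at $y$ of generic rank $\dim \sU$, given by Proposition \ref{p.chain}, and let $V$ be the family along $\sigma$. By Lemma \ref{l.good} (i) with $k=0$, the formal map $\phi \circ e$ converges at every point of $A$. On a section of $p$, the map $e$ restricts to $\mu \circ \sigma$, which has generic rank $\dim X$. As $V$ is connected, the germ of $e$ at every point has generic rank $\dim X$. By Lemma \ref{l.rank}, $\phi$ converges at every point of $A$. In view of Subsection \ref{ss.formal}, this proves Theorem \ref{t.main}, and with it Theorem \ref{t.HH}.
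\end{proof}

\section{Examples: Families of rational curves}\label{s.examples}

Let $\sK$ be a connected open subset of the space of smooth rational curves $C \subset X$ with semi-positive normal bundle $N = N_{C/X}$. Since $N$ is globally generated and $H^1(C,N) = 0$, the conditions of Set-up \ref{set.K} hold with $\mu$ submersive everywhere. Moreover, for $u = ([C],x) \in \sU$,
\begin{equation}\label{e.tangent}
\dd\rho({\rm Ker}(\dd_u\mu)) = H^0(C, N \otimes {\bf m}_x) \subset H^0(C,N) = T_{[C]}\sK.
\end{equation}

\begin{proof}[Proof of Corollary \ref{c.rational}]
By Theorem \ref{t.main}, we only have to check Definition \ref{d.bracket}. Suppose that $W$, $O$ and $\zeta$ as in that definition exist at some $y \in \sU$. Shrinking $O$, we may take $R = \C$. On a neighborhood $U$ of $y$, we have $\zeta \circ \mu = \eta \circ \rho$ for a function $\eta$ with $\dd\eta \neq 0$. For $[C] \in \rho(U)$, it follows from (\ref{e.tangent}) that $\dd\eta$ annihilates $H^0(C, N \otimes {\bf m}_x)$ for all $x$ in a nonempty open subset of $C$. For two distinct points $x$, these subspaces span $H^0(C,N^+)$, as one sees on each summand $\sO(a)$ with $a \geq 1$. So $\dd\eta$ annihilates the distribution in the corollary and all its iterated brackets. This forces $\dd\eta = 0$, a contradiction.
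\end{proof}

In the following example, the normal bundle is not ample and Theorem \ref{t.HH} does not apply.

\begin{example}\label{ex.quadric}
Let $Q \subset \BP^4$ be a smooth quadric and let $X = Q \times \BP^1$. Let $\sK$ be the $6$-dimensional family of graphs of isomorphisms from lines on $Q$ to $\BP^1$. Its members have normal bundle $\sO(2) \oplus \sO(1) \oplus \sO$. Their nonzero tangent vectors at a point $x \in X$ are the pairs $(v_1,v_2)$ with $v_1 \neq 0$ in the quadric cone of directions of lines and $v_2 \neq 0$. Any nonempty open subset of this set spans $T_xX$, so $\sK$ is bracket-generating. On the other hand, $\mu^{\sharp}$ maps the $7$-dimensional manifold $\sU$ into a hypersurface of the $7$-dimensional manifold $\BP(TX)$, so it is nowhere immersive. Theorem \ref{t.main} gives the formal principle with convergence for a general member, and hence for every member, since ${\rm Aut}(X)$ acts transitively on $\sK$.
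\end{example}

\begin{thebibliography}{MMZ}

\bibitem[BER]{BER} M. S. Baouendi, P. Ebenfelt and L. P. Rothschild, Convergence and finite determination of formal CR mappings. J. Amer. Math. Soc. {\bf 13} (2000), 697--723.

\bibitem[CG]{CG} M. Commichau and H. Grauert, Das formale Prinzip f\"ur kompakte komplexe Untermannigfaltigkeiten mit 1-positivem Normalenb\"undel. In {\em Recent developments in several complex variables}, Ann. of Math. Stud. {\bf 100}, Princeton Univ. Press, 1981, 101--126.

\bibitem[Do]{Do} A. Douady, Le probl\`eme des modules pour les sous-espaces analytiques compacts d'un espace analytique donn\'e. Ann. Inst. Fourier {\bf 16} (1966), 1--95.

\bibitem[EH]{EH} P. M. Eakin and G. A. Harris, When $\Phi(f)$ convergent implies $f$ is convergent. Math. Ann. {\bf 229} (1977), 201--210.

\bibitem[Ga]{Ga} A. M. Gabrielov, Formal relations between analytic functions. Math. USSR Izv. {\bf 7} (1973), 1056--1088.

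\bibitem[GPR]{GPR} H. Grauert, Th. Peternell and R. Remmert (eds.), {\em Several complex variables VII}. Encyclopaedia Math. Sci. {\bf 74}, Springer, 1994.

\bibitem[Hir]{Hir} A. Hirschowitz, On the convergence of formal equivalence between embeddings. Ann. of Math. {\bf 113} (1981), 501--514.

\bibitem[HH]{HH} J. Hong and J.-M. Hwang, Generalized Tanaka prolongation and convergence of formal equivalence between embeddings. arXiv:2408.15537.

\bibitem[Hw19]{Hw19} J.-M. Hwang, An application of Cartan's equivalence method to Hirschowitz's conjecture on the formal principle. Ann. of Math. {\bf 189} (2019), 979--1000.

\bibitem[Hw24]{Hw24} J.-M. Hwang, Formal principle with convergence for rational curves of Goursat type. arXiv:2404.05941.

\bibitem[Kr]{Kr} A. J. Krener, A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems. SIAM J. Control {\bf 12} (1974), 43--52.

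\bibitem[Me]{Me} J. Merker, On the convergence of S-nondegenerate formal CR maps. arXiv:math/9901027.

\bibitem[MMZ]{MMZ} F. Meylan, N. Mir and D. Zaitsev, Approximation and convergence of formal CR-mappings. Int. Math. Res. Not. 2003, no. 4, 211--242.

\end{thebibliography}

\end{document}
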